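\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of Tomon's theorem on rank-symmetric chains in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tomon proved that the upper half of the Boolean lattice $2^{[n]}$ carries a partial order, weaker than inclusion, which has the normalized matching property and whose chains are all completed to rank-symmetric chains of $2^{[n]}$ by one fixed bijection onto the lower half.

We give a short, self-contained proof. We extend the bijection to an involution, and compose it with the same involution on a ground set with one point fewer. This produces a biregular multigraph between any two consecutive levels, and the theorem follows by double counting.
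\end{abstract}

\section{Introduction}

We begin with the terminology, which follows \cite{tomon}.

Write $[n]=\{1,\dots,n\}$, and let $2^{[n]}$ be the \emph{Boolean lattice} of its subsets. The subsets of size $k$, at least $k$ and at most $k$ form the families $[n]^{(k)}$, $[n]^{(\geq k)}$ and $[n]^{(\leq k)}$. We abbreviate $x\setminus\{a\}$ to $x-a$. A chain $c_{0}\subsetneq\dots\subsetneq c_{r}$ in $2^{[n]}$ is \emph{rank-symmetric} if $|c_{i}|+|c_{r-i}|=n$ for every $i$, and \emph{symmetric} if, in addition, its members have consecutive sizes.

A poset is \emph{graded} if it splits into \emph{levels} $A_{0},\dots,A_{m}$, where $A_{0}$ consists of the minimal elements and every element covering a member of $A_{i}$ lies in $A_{i+1}$. It has the \emph{normalized matching property} if
$$\frac{|X|}{|A|}\leq\frac{|\Gamma(X)|}{|B|}$$
for any two distinct levels $A,B$ and every $X\subseteq A$. Here $\Gamma(X)$ consists of the elements of $B$ comparable to some element of $X$.

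\bigskip

The normalized matching property of $2^{[n]}$ goes back to Sperner \cite{sperner}. De Bruijn, Tengbergen and Kruyswijk \cite{BTK} partitioned $2^{[n]}$ into symmetric chains, and Greene and Kleitman \cite{GK} described such a partition by matching brackets. Tomon \cite[Theorem 1]{tomon} showed that normalized matching and rank symmetry can be combined as follows.

\begin{theorem}[Tomon]\label{main}
Let $n\geq 1$ and $Q=[n]^{(\geq n/2)}$. There are a bijection $p:Q\rightarrow [n]^{(\leq n/2)}$ and a partial order $<$ on $Q$ with the following properties.
\begin{description}
\item[(i)] If $y<x$, then $y\subsetneq x$.
\item[(ii)] For every chain $C$ of $(Q,<)$, the family $C\cup\{p(x):x\in C\}$ is a rank-symmetric chain of $2^{[n]}$.
\item[(iii)] The poset $(Q,<)$ is graded, with levels $[n]^{(k)}$ for $\lceil n/2\rceil\leq k\leq n$, and has the normalized matching property.
\end{description}
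\end{theorem}

Two applications are given in \cite{tomon}. The first, motivated by a conjecture of F\"uredi, is a partition of $2^{[n]}$ into $\binom{n}{\lfloor n/2\rfloor}$ rank-symmetric chains of size $\Theta(\sqrt{n})$; see \cite{STW} for later work on that conjecture. The second is a lower bound on the number of symmetric chain partitions, since improved by another method \cite{tomon2}.

\bigskip

The purpose of this note is to simplify the proof of Theorem \ref{main}. The only earlier proof we know is the original one. It compares a linear and a circular bracket matching, studies how the matched intervals are nested, and determines the lower and upper neighbours of every set. It then weights the edges by lengths of intervals and checks the weight sums on both sides.

Our proof needs neither a description of the neighbours nor a choice of weights. We define an involution $p_{V}$ on the subsets of every ground set $V\subseteq[n]$, and observe that
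$$p_{V}(x)-a\subseteq p_{V-a}(x-a)\qquad\text{for } a\in x.$$
This one inclusion, used twice, allows us to repeat Sperner's double count. Indeed, if $p_{V}$ is replaced by complementation in $V$, then the edges constructed below are just the usual edges from $x$ to $x-a$.

The map $p$ itself is not new. It is Tomon's bijection, and it is also the two-letter case of the reflection of Lascoux and Sch\"utzenberger \cite{LS}. Its circular description appears in \cite{tomon} and, up to complementation, in the theory of the periodic box-ball system (see \cite{KTT}); its invariance under rotation is proved in \cite{DMT}. Proposition \ref{survive} is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM}, and we include the standard proof by erasing pairs (see \cite{DZ}). Our contribution is the comparison of $p_{V}$ with $p_{V-a}$ and the count that results from it.

\section{The proof of Theorem \ref{main}}\label{sec:proof}

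Place the points of a set $V\subseteq[n]$ clockwise around a circle, in increasing order. Given $x\subseteq V$, write the digit $1$ at the points of $x$ and the digit $0$ at the other points. As long as both digits are present, some $1$ is immediately followed by a $0$. Erase one such pair and close up the circle. When this process stops, the remaining points, if there are any, all carry the same digit. We call them the \emph{survivors}.

An \emph{arc} is a nonempty run of consecutive points, read clockwise and going at most once around the circle.

\begin{prop}\label{survive}
A $1$ survives if and only if every arc starting at it has more $1$s than $0$s. A $0$ survives if and only if every arc ending at it has more $0$s than $1$s. In particular, the survivors do not depend on the choice of erasures.
\end{prop}

\textbf{Proof.} Fix a $1$, and read the circle once around starting from it. For each prefix, record the number of $1$s minus the number of $0$s. The condition on arcs says that all the recorded values are positive. Erasing a pair that does not contain our $1$ replaces three consecutive values $s,s+1,s$ by the single value $s$, so it does not affect this condition. If our $1$ survives, the condition holds at the end, when only $1$s are left. If it is erased, the condition fails just before that step, when the word begins with $10$.

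The statement about a $0$ follows by reversing the direction of the circle and interchanging the digits. \hfill$\Box$

\bigskip

Let $p_{V}(x)\subseteq V$ be the set obtained from $x$ by switching the digit of every survivor. Thus $p_{V}(x)$ consists of the erased $1$s and the surviving $0$s. For example, if $V=[7]$ and $x=\{2,3,5,6,7\}$, then the word is $0110111$, we erase the pairs $(3,4)$ and $(7,1)$, and $p_{V}(x)=\{3,7\}$.

\begin{prop}\label{involution}
Let $x\subseteq V$.
\begin{description}
\item[(i)] $p_{V}(p_{V}(x))=x$ and $|x|+|p_{V}(x)|=|V|$.
\item[(ii)] If $|x|\geq |V|/2$, then $p_{V}(x)\subseteq x$.
\item[(iii)] If $a\in x$, then $p_{V}(x)-a\subseteq p_{V-a}(x-a)$.
\end{description}
\end{prop}

\textbf{Proof.} (i) The erasures made for $x$ can also be made for $p_{V}(x)$, and they again leave only equal digits. So the two sets have the same survivors, and switching twice restores $x$. Each erased pair contributes $2$ to $|x|+|p_{V}(x)|$, and each survivor contributes $1$.

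(ii) There are at least as many $1$s as $0$s, so no $0$ survives.

(iii) Let $i\in p_{V}(x)-a$. By Proposition \ref{survive}, either $i$ carries a $1$ and some arc starting at $i$ has at least as many $0$s as $1$s, or $i$ carries a $0$ and every arc ending at $i$ has more $0$s than $1$s. Either statement remains true when the $1$ at $a$ is removed from the circle. Hence $i\in p_{V-a}(x-a)$. \hfill$\Box$

\bigskip

\textbf{Proof of Theorem \ref{main}.} Let $p=p_{[n]}$, which maps $Q$ bijectively onto $[n]^{(\leq n/2)}$ by Proposition \ref{involution}(i). For $a\in x\subseteq[n]$, put
$$q_{a}(x)=\{a\}\cup p_{[n]-a}(x-a).$$
By Proposition \ref{involution}, $q_{a}$ is an involution on the family of sets containing $a$, and
\begin{equation}\label{key}
|x|+|q_{a}(x)|=n+1,\qquad p(x)\subseteq q_{a}(x).
\end{equation}

Define a directed multigraph on $Q$ as follows. For each $x\in [n]^{(k)}$ with $k>\lceil n/2\rceil$, and each $a\in x$, draw an edge labelled $a$ from $x$ to
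$$y=p(q_{a}(x)).$$
Then $|y|=k-1$. Applying the inclusion in (\ref{key}) to $x$ and to $q_{a}(x)$ gives
\begin{equation}\label{nested}
p(x)\subseteq q_{a}(x)=p(y)\qquad\text{and}\qquad y=p(q_{a}(x))\subseteq q_{a}(q_{a}(x))=x.
\end{equation}
Exactly $k$ edges leave each $x\in[n]^{(k)}$. Exactly $n-k+1$ edges enter each $y\in[n]^{(k-1)}$: the equation $q_{a}(x)=p(y)$ has the unique solution $x=q_{a}(p(y))$ if $a\in p(y)$, and no solution otherwise.

Let $y<x$ if there is a directed path of positive length from $x$ to $y$. Every edge lowers the size by one, and every set outside $[n]^{(\lceil n/2\rceil)}$ has an outgoing edge. So $(Q,<)$ is a graded poset with the stated levels.

By (\ref{nested}) and Proposition \ref{involution}(ii), any chain $x_{1}<\dots<x_{r}$ satisfies
$$p(x_{r})\subsetneq\dots\subsetneq p(x_{1})\subseteq x_{1}\subsetneq\dots\subsetneq x_{r}.$$
As $|x_{i}|+|p(x_{i})|=n$, this proves (i) and (ii).

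Finally, let $A$ and $B$ be distinct levels, and let $N>0$ be the number of directed paths from the higher one to the lower one, counted as sequences of labelled edges. In-degrees and out-degrees depend only on the level. So each element of $A$ is an endpoint of $N/|A|$ of these paths, and each element of $B$ is an endpoint of $N/|B|$ of them. A path with one endpoint in $X\subseteq A$ has the other in $\Gamma(X)$. Therefore
$$|X|\cdot\frac{N}{|A|}\leq|\Gamma(X)|\cdot\frac{N}{|B|},$$
which proves (iii). \hfill$\Box$

\section{Comparison with Tomon's poset}

This section is not needed for Theorem \ref{main}. It shows that the argument above yields the very poset studied in \cite{tomon}.

Let $x\in Q$, and start by making all possible erasures that do not wrap around from the end of the word to its beginning. This is ordinary bracket matching, and it leaves a word $0^{s}1^{t}$ with $t\geq s$. The remaining erasures remove the $0$s and the last $s$ of the $1$s, so $p$ replaces $0^{s}1^{t}$ by $0^{t}1^{s}$. Hence $p(x)$ is the set of size $n-|x|$ in the Greene--Kleitman chain of $x$, which is the definition of $p$ in \cite{tomon}. The order used there is condition (ii) below.

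\begin{prop}
For distinct $x,y\in Q$, the following are equivalent.
\begin{description}
\item[(i)] $y<x$.
\item[(ii)] $p(x)\subseteq p(y)\subseteq y\subseteq x$.
\item[(iii)] $p(x)\subseteq y\subseteq x$.
\end{description}
\end{prop}

\textbf{Proof.} We saw in Section \ref{sec:proof} that (i) implies (ii), and (ii) clearly implies (iii). We derive (i) from (iii) by induction on $|x\setminus y|$.

The sets $x$ and $y$ differ only at survivors of $x$, so all erasures made for $x$ can be made for $y$. What is then left of $y$ contains a $0$, because $y\neq x$, and a $1$, because $|y|\geq n/2$. So we can erase a further pair $(a,b)$, with $a\in y$ and $b\in x\setminus y$. For $z=x-b$, the same erasures, including $(a,b)$, leave only $1$s. Hence
$$p(z)=p(x)\cup\{a\}\subseteq y\subseteq z.$$
Since $a$ is a survivor of $x$, the erasures made for $x$ can also be made for $x-a$ on the circle $[n]-a$, and they leave only $1$s. Thus $q_{a}(x)=p(x)\cup\{a\}=p(z)$, so there is an edge from $x$ to $z$. Either $y=z$, or $y<z$ by induction. In both cases $y<x$. \hfill$\Box$

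\end{document}
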